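# A COUPLING PROOF OF THE LIMIT THEOREM FOR MAXIMUM LIKELIHOOD IN $\alpha$-STABLE AUTOREGRESSIONS

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Andrews, Calder and Davis on maximum likelihood estimation for causal and noncausal autoregressions with $\alpha$-stable noise, $0<\alpha<2$. The hypotheses and conclusions are unchanged. A change of scale removes the Jacobian term from the likelihood. An exchange of entries between two i.i.d. sequences then makes the large innovations independent of the rest of the sample. One conditioning argument yields both the functional limit of the likelihood and the asymptotic independence of the autoregressive and noise parameter estimators. We also prove directly that the limiting random function attains its maximum at exactly one point.

**1. Introduction.** In an autoregressive (AR) process with infinite variance, most of the information about the coefficients comes from observations near the few largest shocks. Information about the noise distribution is spread over the whole sample. Andrews, Calder and Davis [1] made this precise for maximum likelihood (ML) estimation with stable noise, without assuming causality. By their main result (Theorem 3.2 there and below), the AR estimators converge at rate $n^{1/\alpha}$ to the maximizer of a random series. The noise parameter estimators converge at rate $n^{1/2}$ to an independent Gaussian vector.

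The purpose of this paper is to simplify the proof. We use three observations. First, the Jacobian term and the lag-zero part of the residual together amount to a negligible change in the scale and location parameters. Second, a sum of log-density increments is locally Lipschitz in mean, as a function of its shifts in $\ell^2$. This controls both the approximations and the limit, uniformly in the parameter. Third, the noise can be constructed so that its large values come from one i.i.d. sequence and nearly all its other values from an independent one. The two parts of the likelihood then depend on disjoint sets of independent variables.

The argument in [1], which is the only proof we know, has twelve lemmas. It uses point process convergence (Davis and Resnick [8]), joint cumulants of all orders (Calder [5]), and truncation and tightness arguments from Davis, Knight and Liu [7]. The approach of [7] has also been applied to least absolute deviations estimation in noncausal models (Wu [15]). Here no cumulants, equicontinuity argument or point process limits for dependent sequences are needed. The only extreme value theorem used concerns the largest values of an i.i.d. sample (LePage, Woodroofe and Zinn [12]).

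Several ingredients come from earlier work. We keep the localization and the second-moment treatment of small innovations from [7], and a fractional-moment bound from [1]. The change of scale is a local version of the Jacobian-free parameterization of Lanne and Saikkonen [11], and the exchange is an explicit coupling of the type introduced by Berbee [2]. For the maximizer of the limit, [1] appeals to a remark in [7]. Since the stable log-density is not concave, we supply a full proof. Existence follows the Hellinger method of Ibragimov and Has'minskii [10], and uniqueness uses differentiation with respect to the noise, as in Cox [6].

Section 2 sets out the model and the facts about stable laws that we need. Section 3 contains the theorems and their proofs, and the supporting estimates are in the Appendix. The bootstrap, which is the subject of a separate theorem in [1], is not considered.

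**2. Preliminaries.** Let $p=r_0+s_0\ge1$. For $\theta\in\mathbb R^p$, put

$$\theta^\dagger(z)=1-\theta_1z-\cdots-\theta_{r_0}z^{r_0},\qquad \theta^*(z)=1-\theta_{r_0+1}z-\cdots-\theta_pz^{s_0}.$$

The parameter $\theta$ ranges over the open set where $\theta^\dagger(z)\ne0$ for $|z|\le1$, $\theta^*(z)\ne0$ for $|z|\ge1$, and $\theta_p\neq0$ if $s_0>0$. The usual AR coefficients $\phi=g(\theta)$ are defined by $\theta^\dagger(z)\theta^*(z)=1-\sum_{j=1}^p g_j(\theta)z^j$. With $B$ the backshift operator, write

$$Z_t(\theta)=\theta^\dagger(B)\theta^*(B)X_t .$$

The observed process $\{X_t\}$ is the stationary solution of $Z_t(\theta_0)=Z_t$. The noise $\{Z_t\}$ is i.i.d. stable with parameter

$$\tau_0=(\alpha_0,\beta_0,\sigma_0,\mu_0)\in(0,2)\times(-1,1)\times(0,\infty)\times\mathbb R.$$

As in [1], the stable density $f(\cdot;\tau)$ has characteristic function

$$\varphi(s;\tau)=\exp\Big\{-|\sigma s|^\alpha\Big[1+i\beta(\operatorname{sign}s)\tan\frac{\pi\alpha}2\,\big(|\sigma s|^{1-\alpha}-1\big)\Big]+i\mu s\Big\},\tag{2.1}$$

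extended to $\alpha=1$ by continuity. This is a location-scale family in $(\mu,\sigma)$. With $h(z;\tau)=\ln f(z;\tau)$, the approximate log-likelihood of Breidt et al. [4] is

$$\mathcal L(\theta,\tau)=\sum_{t=p+1}^n\big[h(Z_t(\theta);\tau)+\ln|\theta_p|\,1\{s_0>0\}\big].\tag{2.2}$$

We write $a_n=n^{1/\alpha_0}$, $h(z)=h(z;\tau_0)$, $h'=dh/dz$ and $\dot h(z)=\partial_\tau h(z;\tau_0)$. Sums over $t$ run from $p+1$ to $n$ unless indicated otherwise. The norm of a vector, or of a countable family of vectors, is the $\ell^2$ norm. The letter $C$ denotes positive constants that do not depend on $n$.

We use three known facts about stable laws.

*Tails.* Let $\tilde c(\alpha)=(\int_0^\infty t^{-\alpha}\sin t\,dt)^{-1}=2\Gamma(\alpha)\sin(\pi\alpha/2)/\pi$ and $\gamma=\tilde c(\alpha_0)\sigma_0^{\alpha_0}$. Then $x^{\alpha_0}\mathrm P(\pm Z_1>x)\to\gamma(1\pm\beta_0)/2$ as $x\to\infty$ ([14], Property 1.2.15). Hence $\mathrm E|Z_1|^\kappa<\infty$ for $0<\kappa<\alpha_0$, and

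$$n\,\mathrm E\big[(Z_1/a_n)^2\,1\{|Z_1|\le\epsilon a_n\}\big]\le C\epsilon^{2-\alpha_0}\qquad\text{for all }\epsilon>0.\tag{2.3}$$

*Largest values.* Let $\Gamma_1<\Gamma_2<\cdots$ be the arrival times of a unit rate Poisson process. Independently, let $\delta_k$ be i.i.d. signs with $\mathrm P(\delta_k=1)=(1+\beta_0)/2$. Put

$$J_k=\gamma^{1/\alpha_0}\delta_k\Gamma_k^{-1/\alpha_0}.$$

If $Z_1/a_n,\dots,Z_n/a_n$ are listed by decreasing modulus, then for each fixed $l$ the first $l$ entries converge in law to $(J_1,\dots,J_l)$ [12]. Since $\Gamma_k/k\to1$ and $\alpha_0<2$, the sequence $J=(J_k)$ lies in $\ell^2$ almost surely.

*Smoothness.* The function $h(z;\tau)$ is twice continuously differentiable. For $z\in\mathbb R$ and $\tau$ in a small closed ball $\Omega$ about $\tau_0$,

$$\|\partial_z^i\partial_\tau^kh(z;\tau)\|\le C\ln^k(e+|z|),\qquad 1\le i+k\le2.\tag{2.4}$$

Moreover,

$$\mathrm Eh'(Z_1)=0,\qquad \mathrm E\dot h(Z_1)=0,\qquad \operatorname{Cov}\dot h(Z_1)=\mathbf I:=-\mathrm E\,\partial^2_\tau h(Z_1;\tau_0),\tag{2.5}$$

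and $\mathbf I$ is positive definite. See DuMouchel [9] and, for the parameterization (2.1), Matsui [13]. Bounds sharper than (2.4) are taken as known in [1]. Because uniformity near $\alpha=1$ is hard to locate in the references, we verify (2.4) and (2.5) at the end of the Appendix.

One consequence of (2.4) is used repeatedly. For a countable family $z=(z_i)$ of real numbers and a square summable family $w=(w_i)$, let

$$R(z,w)=\sum_i\big[h(z_i+w_i)-h(z_i)-w_ih'(z_i)\big].$$

Since $h''$ is bounded, the derivative of the $i$th term with respect to $w_i$ has modulus at most $C|w_i|$. So the series converges absolutely and, by the Cauchy–Schwarz inequality,

$$|R(z,w)-R(z,\tilde w)|\le C\|w-\tilde w\|\,(\|w\|+\|\tilde w\|).\tag{2.6}$$

**3. Asymptotic results.** We first describe the limiting function. For $u\in\mathbb R^p$, let $P_u(z)=\sum_{i=1}^{r_0}u_iz^i$ and $Q_u(z)=\sum_{i=1}^{s_0}u_{r_0+i}z^i$. Define Laurent coefficients on $|z|=1$ by

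$$\sum_jc_j(u)z^j=-\frac{P_u(z)}{\theta_0^\dagger(z)}-\frac{Q_u(z)}{\theta_0^*(z)},\qquad \sum_jd_j(u)z^j=\frac{P_u(z)Q_u(z)}{\theta_0^\dagger(z)\theta_0^*(z)}.$$

Multiplying out $(\theta_0^\dagger-\epsilon P_u)(\theta_0^*-\epsilon Q_u)$ gives

$$Z_t(\theta_0+\epsilon u)=Z_t+\epsilon\sum_jc_j(u)Z_{t-j}+\epsilon^2\sum_jd_j(u)Z_{t-j}.\tag{3.1}$$

Here $c_j(u)=u^\top\mathbf c_j$ is linear in $u$. For some $\rho\in(0,1)$, we have $\|\mathbf c_j\|\le C\rho^{2|j|}$ and $|d_j(u)|\le C\|u\|^2\rho^{2|j|}$.

The expansion of $P_u/\theta_0^\dagger$ contains only positive powers of $z$, and that of $Q_u/\theta_0^*$ only nonpositive powers. Evaluating the latter at $z=\infty$ shows that

$$c_0(u)=u_p/\theta_{0p}\ \text{ if }s_0>0,\qquad c_0(u)=0\ \text{ if }s_0=0.\tag{3.2}$$

If $c_j(u)=0$ for every $j\ne0$, then $P_u=0$ and $Q_u$ is a constant multiple of $\theta_0^*$. Since $Q_u(0)=0$ and $\theta_0^*(0)=1$, this forces $u=0$. By equivalence of norms on $\mathbb R^p$, there is a $c>0$ with

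$$\max_{j\ne0}|c_j(u)|\ge c\|u\|.\tag{3.3}$$

Let $\{Z_{k,j}\}$ be i.i.d. copies of $Z_1$, independent of $J$. The limiting function of [1] is

$$W(u)=\sum_{k=1}^\infty\sum_{j\ne0}\big[h(Z_{k,j}+c_j(u)J_k)-h(Z_{k,j})\big].\tag{3.4}$$

THEOREM 3.1. *Almost surely, $W$ is finite and continuous on $\mathbb R^p$, and $W(u)\to-\infty$ as $\|u\|\to\infty$. Almost surely, it has exactly one maximizer $\xi$ on $\mathbb R^p$, and exactly one on each ball $\{\|u\|\le T\}$, $T=1,2,\dots$.*

PROOF. Apply Lemma A.1 conditionally on $J$. Almost surely, (3.4) converges for all $u$ and, for a finite random variable $D$,

$$|W(u)-W(\tilde u)|\le D\|u-\tilde u\|(1+\|u\|+\|\tilde u\|).\tag{3.5}$$

*Existence.* Let $A(w)=\int[f(z+w;\tau_0)f(z;\tau_0)]^{1/2}dz$. This is the inner product of a unit vector in $L^2(\mathbb R)$ with its translate. It is therefore continuous, less than one for $w\ne0$, and vanishes at infinity. Hence $\bar A:=\sup_{|w|\ge1}A(w)<1$. By Fatou's lemma and (3.3),

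$$\mathrm E\big[e^{W(u)/2}\mid J\big]\le\prod_{k}\prod_{j\neq0}A(c_j(u)J_k)\le\bar A^{\,\#\{k:\ c\|u\||J_k|\ge1\}}.$$

The last exponent is Poisson with mean $\gamma(c\|u\|)^{\alpha_0}$, so

$$\mathrm Ee^{W(u)/2}\le\exp\{-(1-\bar A)\gamma(c\|u\|)^{\alpha_0}\}.$$

In particular, $\int\|w\|^pe^{W(w)/2}dw<\infty$ almost surely. If $\|u\|\ge2$, then on the ball of radius $1/\|u\|$ about $u$ we have $\|w\|\ge\|u\|/2$ and, by (3.5), $W(w)\ge W(u)-3D$. Integrating over this ball gives

$$e^{W(u)/2}\le Ce^{3D/2}\int_{\|w\|\ge\|u\|/2}\|w\|^pe^{W(w)/2}\,dw,$$

which tends to zero as $\|u\|\to\infty$. Thus $W$ attains its maximum.

*Uniqueness.* Let $\mathcal K$ be $\mathbb R^p$ or one of the balls. Fix $(k,j)$, let $W^-$ be the series (3.4) without its $(k,j)$ term, and put

$$\Phi(z)=\sup_{u\in\mathcal K}\big\{W^-(u)+h(z+c_j(u)J_k)\big\}.$$

This supremum is finite at $z=Z_{k,j}$, and $h$ is Lipschitz. So $\Phi$ is finite, Lipschitz and differentiable almost everywhere. Since $Z_{k,j}$ has a density and is independent of $\Phi$, almost surely $\Phi$ is differentiable at $Z_{k,j}$.

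If $u$ maximizes $W$ on $\mathcal K$, the function of $z$ in braces touches $\Phi$ from below at $Z_{k,j}$, so its derivative there is $\Phi'(Z_{k,j})$. Therefore, almost surely, any two maximizers $u$ and $\tilde u$ satisfy

$$h'(Z_{k,j}+c_j(u)J_k)=h'(Z_{k,j}+c_j(\tilde u)J_k)\qquad\text{for all }k\ge1,\ j\ne0.\tag{3.6}$$

Because $e^h$ is a density, $h''$ is not identically zero, and $h'$ is one-to-one on some bounded open interval. Almost surely, for each $j$, infinitely many $Z_{k,j}$ lie in the middle third of this interval. Since $0\ne J_k\to0$, (3.6) gives $c_j(u)=c_j(\tilde u)$ for all $j\ne0$. By (3.3), $u=\tilde u$. $\square$

We can now state the main result.

THEOREM 3.2 (Andrews, Calder and Davis [1]). *There are estimators $(\hat\theta,\hat\tau)$, which are local maximizers of $\mathcal L$ with probability tending to one, such that*

$$\big(n^{1/\alpha_0}(\hat\theta-\theta_0),\ n^{1/2}(\hat\tau-\tau_0)\big)\xrightarrow{d}(\xi,Y),$$

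*where $Y\sim N(0,\mathbf I^{-1})$ is independent of $\xi$. If $\Sigma(\theta_0)$ is the Jacobian matrix of $g$ at $\theta_0$, then $\hat\phi=g(\hat\theta)$ and $\phi_0=g(\theta_0)$ satisfy*

$$n^{1/\alpha_0}(\hat\phi-\phi_0)\xrightarrow{d}\Sigma(\theta_0)\xi.$$

The maximizers obtained in [1] are also local. This is unavoidable, because $\mathcal L$ is unbounded above (compare [9]): take $\theta=\theta_0$, $\beta=0$, $\mu=Z_n$ and $\alpha<1/n$, and let $\sigma\to0$.

Theorem 3.2 will follow from a functional limit for

$$W_n(u,v)=\mathcal L(\theta_0+u/a_n,\ \tau_0+v/\sqrt n)-\mathcal L(\theta_0,\tau_0).$$

For each $T$, this function is defined on $\mathcal K_T=\{(u,v):\|u\|\le T,\ \|v\|\le T\}$ once $n$ is large.

THEOREM 3.3. *Let $N\sim N(0,\mathbf I)$ be independent of $W$. For every $T$, in the space $C(\mathcal K_T)$ with the supremum norm,*

$$W_n(u,v)\xrightarrow{d}G(u,v):=W(u)+v^\top N-\tfrac12v^\top\mathbf Iv.$$

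PROOF. Take $m=\lceil(\ln n)^2\rceil$ and $b_n=a_n^{3/4}$, so that $\mathrm P(|Z_1|>b_n)=O(n^{-3/4})$. Define

$$x_t=a_n^{-1}Z_t1\{|Z_t|>b_n\},\qquad y_t=a_n^{-1}\sum_{0<|j|\le m}\mathbf c_jZ_{t-j},\qquad \bar y_t=\sum_{0<|j|\le m}\mathbf c_jx_{t-j},\tag{3.7}$$

$$\bar W_n(u)=\sum_t\big[h(Z_t+u^\top\bar y_t)-h(Z_t)\big],\qquad S_n=n^{-1/2}\sum_t\dot h(Z_t).\tag{3.8}$$

By Lemmas A.2 and A.4, uniformly on $\mathcal K_T$,

$$W_n(u,v)=\bar W_n(u)+v^\top S_n-\tfrac12v^\top\mathbf Iv+o_p(1).$$

It remains to prove that $(\bar W_n,S_n)\xrightarrow{d}(W,N)$. This concerns only distributions, so we may construct the noise separately for each $n$.

*The exchange.* Let $\{U_t\}$ and $\{V_t\}$ be independent copies of the noise sequence. Call $t$ *marked* if $\max(|U_t|,|V_t|)>b_n$, and set

$$Z_t=\begin{cases}U_t,&t\text{ marked},\\ V_t,&\text{otherwise}.\end{cases}$$

Exchanging $U_t$ and $V_t$ on a symmetric event preserves their joint law, so $\{Z_t\}$ has the required distribution. Furthermore, $x_t=a_n^{-1}U_t1\{|U_t|>b_n\}$. Thus $\{x_t\}$ is independent of $\{V_t\}$.

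Say that a set of integers is *sparse* if its points in $[1-m,n+m]$ all lie in $(p+m,n-m]$ and are more than $2m$ apart. By a union bound, the marked set fails to be sparse with probability

$$O(mn^{-3/4}+nm\cdot n^{-3/2})=o(1).$$

Let $t_1,\dots,t_K$ be the times in $[1,n]$ with $x_t\ne0$, in order of decreasing $|x_t|$. Let $\mathcal T=\{t_k+j:k\le K,\ 0<|j|\le m\}$. When the marked set is sparse, the times $t_k+j$ are distinct, unmarked and in $[p+1,n]$. In that case $\bar y_{t_k+j}=\mathbf c_jx_{t_k}$, and $\bar y_t=0$ for the other $t\in[p+1,n]$. So, with probability tending to one, $\bar W_n$ equals

$$\tilde W_n(u)=\sum_{k\le K}\sum_{0<|j|\le m}\big[h(V_{t_k+j}+c_j(u)x_{t_k})-h(V_{t_k+j})\big].$$

Next put $\tilde S_n=n^{-1/2}\sum_t\dot h(V_t)1\{t\notin\mathcal T\}$. Then

$$S_n-\tilde S_n=n^{-1/2}\sum_t\big[\dot h(Z_t)-\dot h(V_t)\big]+n^{-1/2}\sum_t\dot h(V_t)1\{t\in\mathcal T\}.$$

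The first term has i.i.d. centered summands. Its second moment is at most $\mathrm E[\|\dot h(U_1)-\dot h(V_1)\|^2\,1\{1\text{ is marked}\}]$, which tends to zero by dominated convergence. Since $\mathcal T$ is independent of $\{V_t\}$, the second term has second moment at most $Cm\,\mathrm EK/n=O(mn^{-3/4})$. We may therefore replace $(\bar W_n,S_n)$ by $(\tilde W_n,\tilde S_n)$.

*Conditioning.* Condition on $\{U_t\}$, and suppose that $\{t:x_t\ne0\}$ is sparse. This event is determined by $\{U_t\}$ and has probability tending to one. Now $\tilde W_n$ and $\tilde S_n$ involve disjoint sets of the $V_t$, and no $V_t$ occurs in two terms. The conditional law of $\tilde W_n$ is thus the law of $F_y$ in Lemma A.1 at $y=y^{(n)}$, where

$$y^{(n)}_{k,j}=x^{(n)}_k\,\mathbf c_j\,1\{|j|\le m\},\qquad x^{(n)}=(x_{t_1},\dots,x_{t_K},0,0,\dots).$$

Let $\Psi$ be a bounded Lipschitz function on $C(\{\|u\|\le T\})$, and put $\psi(y)=\mathrm E\Psi(F_y)$. Let $\chi$ be the characteristic function of $\dot h(Z_1)$. On the event just described, for $w\in\mathbb R^4$,

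$$\mathrm E\big[\Psi(\tilde W_n)e^{iw^\top\tilde S_n}\,\big|\,\{U_t\}\big]=\psi(y^{(n)})\ \chi(w/\sqrt n)^{\,n-p-2mK}.$$

By Lemma A.1, $\psi$ is bounded and continuous. By Lemma A.3 and the square summability of $(\mathbf c_j)$, $y^{(n)}$ converges in law to $(J_k\mathbf c_j)$ in the $\ell^2$ norm. Since $mK/n\to0$ in probability, (2.5) shows that the second factor converges in probability to $\exp(-w^\top\mathbf Iw/2)$. Taking expectations,

$$\mathrm E\big[\Psi(\tilde W_n)e^{iw^\top\tilde S_n}\big]\to\mathrm E\Psi(W)\ \mathrm Ee^{iw^\top N}.$$

The choices $w=0$ and $\Psi=1$ give convergence of the two marginals, so the pairs are tight. The display identifies every joint limit as the product law. $\square$

PROOF OF THEOREM 3.2. By Theorem 3.1 and strict concavity in $v$, $G$ almost surely has a unique maximizer $\zeta_T$ on $\mathcal K_T$ for each integer $T\ge1$. Its global maximizer is $\zeta=(\xi,Y)$, where $Y=\mathbf I^{-1}N$ is independent of $\xi$. Clearly $\zeta_T=\zeta$ for all large $T$.

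Let $\zeta_{n,T}$ be the lexicographically smallest maximizer of $W_n$ on $\mathcal K_T$. This selection is measurable, and it is continuous at every function that has a unique maximizer. Hence Theorem 3.3 gives $\zeta_{n,T}\xrightarrow{d}\zeta_T$ for each $T$. Weak convergence is metrizable, so $\zeta_{n,T_n}\xrightarrow{d}\zeta$ if $T_n\to\infty$ slowly enough.

In particular, $(\hat u,\hat v):=\zeta_{n,T_n}$ is tight, so it is interior to $\mathcal K_{T_n}$ with probability tending to one. The estimators $\hat\theta=\theta_0+\hat u/a_n$ and $\hat\tau=\tau_0+\hat v/\sqrt n$ have the stated properties. The assertion about $\hat\phi$ follows by the delta method, since $g$ is a polynomial map. $\square$

## APPENDIX

We prove the four estimates used in Section 3. Lemmas A.2–A.4 use the notation (3.7) and (3.8), and constants may depend on $T$.

LEMMA A.1. *For a nonrandom square summable array $y=(y_{k,j})_{k\ge1,j\ne0}$ of vectors in $\mathbb R^p$, let*

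$$F_y(u)=\sum_{k=1}^\infty\sum_{j\ne0}\big[h(Z_{k,j}+u^\top y_{k,j})-h(Z_{k,j})\big].$$

*Almost surely, the series converges for all $u$, and $F_y$ satisfies (3.5) for some finite $D$. For two such arrays,*

$$\mathrm E\sup_{\|u\|\le T}|F_y(u)-F_{\tilde y}(u)|\le C\|y-\tilde y\|(1+\|y\|+\|\tilde y\|).$$

PROOF. Write

$$F_y(u)=u^\top L_y+R\big((Z_{k,j}),(u^\top y_{k,j})\big),\qquad L_y=\sum_k\sum_{j\ne0}y_{k,j}h'(Z_{k,j}).$$

The terms of $L_y$ are independent and centered, with summable variances. So $L_y$ converges almost surely and in $L^2$, and $\mathrm E\|L_y-L_{\tilde y}\|^2\le C\|y-\tilde y\|^2$. All the assertions now follow from (2.6). $\square$

LEMMA A.2. *Uniformly on $\mathcal K_T$,*

$$W_n(u,v)=\sum_t\big[h(Z_t+u^\top y_t)-h(Z_t)\big]+v^\top S_n-\tfrac12v^\top\mathbf Iv+o_p(1).$$

PROOF. Let $\theta=\theta_0+u/a_n$, $\tau=(\alpha,\beta,\sigma,\mu)=\tau_0+v/\sqrt n$ and $\lambda=1+c_0(u)/a_n$, which is positive for large $n$. By (3.2), the Jacobian term contributes exactly $\ln\lambda$ to each summand of $W_n$. Put $\tilde\tau=(\alpha,\beta,\sigma/\lambda,\mu/\lambda)$. The location-scale property gives $\lambda f(z;\tau)=f(z/\lambda;\tilde\tau)$, and so

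$$W_n(u,v)=\sum_t\big[h(Z_t(\theta)/\lambda;\tilde\tau)-h(Z_t)\big].\tag{A.1}$$

Since $\sqrt n/a_n\to0$, we have $\tilde\tau=\tau_0+\tilde v/\sqrt n$ with $\tilde v=v+o(1)$ uniformly.

Let $M_t=\sum_j\rho^{|j|}|Z_{t-j}|$, so that $|Z_t|\le M_t$ and $|u^\top y_t|\le CM_t/a_n$. Since $1/\lambda=1+O(1/a_n)$ and $\rho^m=O(1/a_n)$, (3.1) gives

$$Z_t(\theta)/\lambda=Z_t+u^\top y_t+O(M_t/a_n^2).$$

Use the bound (2.4) on $\partial_zh$ to discard the last term, and the bound on $\partial_z\partial_\tau h$ to separate the two remaining increments. The $t$th summand of (A.1) becomes

$$\big[h(Z_t+u^\top y_t)-h(Z_t)\big]+\big[h(Z_t;\tilde\tau)-h(Z_t)\big]+O\Big(\frac{M_t\ln(e+M_t)}{\sqrt n\,a_n}\Big),\tag{A.2}$$

with a nonrandom constant that is uniform on $\mathcal K_T$.

As $\alpha_0<2$, we can choose $\kappa$ with $(1/2+1/\alpha_0)^{-1}<\kappa<\min(1,\alpha_0)$. By subadditivity of fractional powers, $M_t$ has finite moments of every positive order below $\min(1,\alpha_0)$, and

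$$\mathrm E\Big(\sum_t\frac{M_t\ln(e+M_t)}{\sqrt n\,a_n}\Big)^\kappa\le Cn^{1-\kappa(1/2+1/\alpha_0)}\to0.$$

So the error terms in (A.2) sum to $o_p(1)$.

The middle terms form an i.i.d. log-likelihood ratio. By Taylor's formula and the law of large numbers, their sum is $\tilde v^\top S_n-\frac12\tilde v^\top\mathbf I\tilde v+o_p(1)$, uniformly. Indeed, the Taylor remainder is at most

$$\frac Cn\sum_t\ \sup_{\|\bar\tau-\tau_0\|\le C/\sqrt n}\big\|\partial_\tau^2h(Z_t;\bar\tau)-\partial_\tau^2h(Z_t;\tau_0)\big\|,$$

whose mean tends to zero by (2.4) and dominated convergence. Since $S_n=O_p(1)$, we may replace $\tilde v$ by $v$. $\square$

LEMMA A.3. *Let $x^{(n)}$ list $x_1,\dots,x_n$ by decreasing modulus, followed by zeros. Then $x^{(n)}\xrightarrow{d}J$ in $\ell^2$.*

PROOF. Truncation at $b_n$ changes each normalized value by at most $b_n/a_n\to0$. So, for fixed $l$, the first $l$ coordinates converge in law to $(J_1,\dots,J_l)$. For $\epsilon,\kappa>0$, (2.3) and Markov's inequality give

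$$\mathrm P\Big(\sum_{k>l}(x_k^{(n)})^2>\kappa\Big)\le\mathrm P\big(|x_l^{(n)}|>\epsilon\big)+C\epsilon^{2-\alpha_0}/\kappa.$$

The right side tends to zero on letting $n\to\infty$, then $l\to\infty$, and then $\epsilon\to0$. Since $J\in\ell^2$ almost surely, the usual approximation argument ([3], Theorem 3.2) completes the proof. $\square$

LEMMA A.4. *As $n\to\infty$,*

$$\sup_{\|u\|\le T}\Big|\sum_t\big[h(Z_t+u^\top y_t)-h(Z_t+u^\top\bar y_t)\big]\Big|\xrightarrow{P}0.$$

PROOF. Write $y=(y_t)_{p<t\le n}$ and $\bar y=(\bar y_t)_{p<t\le n}$. By (2.6), the supremum is at most

$$C\Big\|\sum_t(y_t-\bar y_t)h'(Z_t)\Big\|+C\|y-\bar y\|\big(\|y-\bar y\|+2\|\bar y\|\big).\tag{A.3}$$

Let $e_t=Z_t/a_n-x_t$, so that $y_t-\bar y_t=\sum_{0<|j|\le m}\mathbf c_je_{t-j}$. By (2.3), $\epsilon_n^2:=n\mathrm Ee_1^2\to0$.

For fixed $j\ne0$, the variables $e_{t-j}h'(Z_t)$ are orthogonal. To see this, multiply two of them, and consider the factor $h'(Z_t)$ with the later index if $j>0$, or with the earlier index if $j<0$. It is centered and independent of the other three factors. Summing over $j$ by the triangle inequality, we obtain

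$$\mathrm E\Big\|\sum_t(y_t-\bar y_t)h'(Z_t)\Big\|+\mathrm E\|y-\bar y\|\le C\epsilon_n\sum_j\|\mathbf c_j\|\to0.$$

Similarly, $\|\bar y\|\le C(\sum_{t=1-m}^{n+m}x_t^2)^{1/2}$. This is $O_p(1)$ by Lemma A.3, because the $2m$ terms outside $[1,n]$ all vanish with probability tending to one. Hence (A.3) is $o_p(1)$. $\square$

We close with the verification of the standard density bounds promised in Section 2.

PROOF OF (2.4) AND (2.5). Take $\Omega$ inside the open parameter space. All bounds below are uniform on $\Omega$. The Lévy–Khintchine form of (2.1) is

$$\ln\varphi(s;\tau)=ib(\tau)s+\int\big(e^{isx}-1-isx1\{|x|\le1\}\big)\nu_\tau(x)\,dx,$$

where $\nu_\tau(x)=\frac12\alpha\tilde c(\alpha)\sigma^\alpha(1+\beta\operatorname{sign}x)|x|^{-1-\alpha}$. Setting $s=1$ shows that $b$ is smooth, since the singularity of (2.1) at $\alpha=1$ is removable. Put $q_\tau(x)=\nu_\tau(x)1\{|x|>1\}$ and $\Lambda_\tau=\int q_\tau$. Separating the large jumps gives

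$$f(\cdot;\tau)=e^{-\Lambda_\tau}\sum_{l\ge0}f^\circ_\tau*q_\tau^{*l}/l!,\tag{A.4}$$

where $f^\circ_\tau$ is the density of the drift plus the compensated small jumps. Its characteristic function is $O(e^{-|\sigma s|^\alpha})$, and every $(s,\tau)$-derivative of its exponent is $O(1+s^2)$. By Fourier inversion, $f^\circ_\tau(z)$ and each of its $(z,\tau)$-derivatives are $O((1+|z|)^{-3})$.

Let $w_k(z)=(1+|z|)^{-1-\alpha}\ln^k(e+|z|)$. Then $\|\partial_\tau^kq_\tau\|\le Cw_k$. Also $w_k*w_{k'}\le Cw_{k+k'}$ for $k+k'\le2$, because one of the two arguments in the convolution at $z$ has modulus at least $|z|/2$. Hence, for $i+k\le2$,

$$\|\partial_z^i\partial_\tau^k(f_\tau^\circ*q_\tau^{*l})\|\le(l+1)^2C^{l+1}w_k.$$

Summing in (A.4) shows that $f$ is twice continuously differentiable, with $\|\partial_z^i\partial_\tau^kf\|\le Cw_k$.

For a lower bound, use $f\ge e^{-\Lambda_\tau}f_\tau^\circ*q_\tau$. The right side is positive everywhere, since a nondegenerate infinitely divisible law has unbounded support. It is at least $w_0/C$ for large $|z|$, since $|\beta|$ is bounded away from one and the densities $f^\circ_\tau$ are uniformly tight. By continuity and compactness, $f\ge w_0/C$ everywhere. The quotient rule now gives (2.4).

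The upper bounds also justify differentiating $\int f(z;\tau)\,dz=1$ twice under the integral sign. Together with $h'=-\partial_\mu h$, this gives (2.5). $\square$
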